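\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fl}{\mathfrak l}
\newcommand{\cF}{\mathcal F}
\newcommand{\Kb}{\overline K}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\End}{{\rm End}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Frob}{{\rm Frob}}
\newcommand{\der}{{\rm der}}
\newcommand{\full}{{\rm full}}
\newcommand{\step}[1]{\smallskip\noindent\underline{Step (#1).}}

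\title[Arbitrary products of Drinfeld modules]{Galois representation of an arbitrary product of Drinfeld modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe, up to commensurability, the joint adelic Galois image of any finite family of Drinfeld modules over a finitely generated field. The coefficient rings may differ, and each module may have generic or special characteristic. Duan and Fang treated two modules with a common coefficient ring and a common generic characteristic. Besides relations among determinants, we find exactly two obstructions to independence. One is isogeny up to a twist. The other is a duality in special characteristic, which we classify. We also determine the image at the characteristic primes, up to its determinant, and deduce a torsion finiteness theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

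How much do the torsion points of one algebraic group know about those of another? Serre \cite{Se} showed that two geometrically non-isogenous elliptic curves without complex multiplication over a number field are related only through their determinants. Ribet \cite{Ri} passed from two curves to any number. For a single Drinfeld module, the adelic image was found by Pink and R\"utsche \cite{PR} in generic characteristic and by Devic and Pink \cite{DP} in special characteristic.

Duan and Fang \cite[Theorem 1.2]{DF} recently considered two Drinfeld modules with the same coefficient ring and the same generic characteristic. They proved that the joint image is as large as the determinants allow, unless the modules have no potential complex multiplication and are geometrically isogenous up to a Frobenius twist. This paper removes the restrictions on the number of modules, on their coefficient rings, and on their characteristics.

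Let $K$ be a finitely generated field over $\F_p$, put $\Gamma_K={\rm Aut}(\Kb/K)$, and let $\tau$ be the $p$-th power map. A \emph{coefficient ring} $B$ is the ring of elements of a global function field $E$ that are regular outside one place $\infty$. A Drinfeld module $\psi:B\to K\{\tau\}$ has a characteristic homomorphism $\nu:B\to K$, whose kernel we call $\fq_0$. Let $\Sigma$ be the set of maximal ideals of $B$ other than $\fq_0$, and put $\widehat B=\prod_{\fq\in\Sigma}B_\fq$. If $\psi$ has rank $r$, then
\[
T_\fq\psi=\Hom_B(E_\fq/B_\fq,\psi(\Kb))
\]
has rank $r$ for $\fq\in\Sigma$. In special characteristic, $T_{\fq_0}\psi$ has rank $r-h$, where $h$ is the height. We write $V_\fq\psi=T_\fq\psi\otimes E_\fq$.

\begin{defn}
We call $\psi$ a \emph{core} if it has rank one, or if it is not isotrivial, $\End_{\Kb}(\psi)$ has center $B$, and $\End_{\Kb}(\psi|_{B_1})=\End_{\Kb}(\psi)$ for every coefficient ring $B_1\subset B$.
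\end{defn}

In generic characteristic this just means $\End_{\Kb}(\psi)=B$. Every Drinfeld module has a core with the same torsion up to isogeny (\S\,\ref{simpl}), so we work with cores. We always take $K$ large enough in the sense of \S\,\ref{simpl}.

Let $G_\fq$ be the group of automorphisms of $T_\fq\psi$ commuting with $\End(\psi)$. Let $\det:G_\fq\to B_\fq^\times$ be the reduced norm and $S_\fq$ its kernel. The Galois action gives $\rho_\fq:\Gamma_K\to G_\fq$. We write $G,S,\rho$ for the products over $\Sigma$, and $G^\full,S^\full,\rho^\full$ for the products over all maximal ideals.

\begin{thm}[{\cite[Theorem 0.2]{PR}, \cite[Theorem 1.2]{DP}}]\label{single}
If $\psi$ is a core, then $\rho(\Gamma_K)$ contains an open subgroup of $S$.
\end{thm}

\subsection{Statement of the main theorem}
Objects attached to $\psi'$ or $\psi_i$ carry the same decoration. We write $M(\psi)$ for the motive of $\psi$.

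\begin{defn}\label{linked}
A \emph{twist} of $\psi'$ is a module $b\mapsto\tau^j\psi'_{\sigma(b)}\tau^{-j}$, where $j\in\Z$ and $\sigma:B\to B'$ is a ring isomorphism.

Two Drinfeld $B$-modules $\psi,\psi'$ with the same special characteristic $\nu$ are \emph{dual} if, for some supersingular Drinfeld $B$-module $\omega$ of characteristic $\nu$, there is a nonzero morphism $M(\omega)\to M(\psi)\otimes M(\psi')$ over $\Kb$.

Two cores are \emph{linked} if, over $\Kb$, one is isogenous or dual to a twist of the other.
\end{defn}

A pair $(\fq,\fq')$ of primes of $B$ and $B'$ is \emph{independent} if $(\rho_\fq,\rho'_{\fq'})(\Gamma_K)$ contains an open subgroup of $S_\fq\times S'_{\fq'}$. Otherwise it is \emph{dependent}.

In \S\,\ref{sec:det} we attach to each core an explicit character $\delta:\Gamma_K\to\widehat B^\times/B^\times$. It comes from the class field theory of $\nu(E)$ in generic characteristic, and from the constant field extension in special characteristic. For cores $\psi_1,\dots,\psi_s$ put
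\[
\Delta=(\delta_1,\dots,\delta_s)(\Gamma_K),\qquad
U=\Big\{(g_i)\in\prod_iG_i\;\Big|\;(\det g_i\bmod B_i^\times)_i\in\Delta\Big\}.
\]

\begin{thm}\label{main}
Let $\psi_1,\dots,\psi_s$ be cores of arbitrary Drinfeld modules over $K$. The following are equivalent.
\begin{enumerate}
\item No two of the $\psi_i$ of rank at least two are linked.
\item For all $i\ne j$ there is $\fq\in\Sigma_i$ such that $(\fq,\fq')$ is independent for every $\fq'\in\Sigma_j$.
\item $(\rho_1,\dots,\rho_s)(\Gamma_K)$ is commensurable with $U$.
\item $(\rho^\full_1,\dots,\rho^\full_s)(\Gamma_K)$ contains an open subgroup of $\prod_iS_i^\full$.
\end{enumerate}
\end{thm}

This contains the theorem of Duan and Fang (Remark \ref{recover}). It also determines $(\rho_1,\dots,\rho_s)(\Gamma_K)$ when (1) fails (Remark \ref{general}). The characteristic prime is excluded in \cite{DP}, and to our knowledge (4) is new already for $s=1$. We do not determine the image of the determinant at the characteristic primes.

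Duality cannot be dropped from Definition \ref{linked}, and we can say exactly when it occurs. For a core, $D=\End(\psi)\otimes_BE$ is a central division algebra over $E$. Write $\dim_ED=d^2$ and $r=dn$.

\begin{thm}\label{dual}
Let $\psi$ be a core of special characteristic and rank at least two. There is a core $\psi'$ dual to $\psi$ if and only if $r-h=d^2$. In that case $\psi'$ is unique up to isogeny, $d$ and $d'$ are coprime, and
\[
h=h'=dd',\qquad r=d(d+d'),\qquad r'=d'(d+d').
\]
In particular $\psi'$ is not isogenous to a twist of $\psi$ if $r\neq2$. Every coprime pair $(d,d')$ occurs.
\end{thm}

For instance, the $\F_p[t]$-modules $t\mapsto(\tau^3+u\tau)^2$ and $t\mapsto\tau^3-u^{p^2}\tau^2$ over $\F_p(u)$ are dual cores of ranks $6$ and $3$.

Three points require arguments beyond \cite{DF}. A relation between two local images yields an isomorphism $E\simeq E'$, and one must show that it respects the place $\infty$, where the adjoint Frobenius traces have no poles. Next, the outer automorphism of $\PGL_n$ does occur in special characteristic, and we control it with Brauer groups. Finally, at a characteristic prime we need a new proof of irreducibility. It rests on the bounded denominators of torsion points and on the direct summand theorem.

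\subsection{Connections with related work}
\subsubsection{Products of Drinfeld modules}
From \cite{DF} we take the use of Pink's theorem \cite{PC} at a pair of primes and the lifting of congruences between Frobenius traces. Fields of adjoint traces were used earlier by Pink \cite{P,PII}. Lemma \ref{coinc} is an elementary variant of Xuanyou Li's theorem in the appendix of \cite{DF}. Pairs of modules of generic characteristic also appear in \cite{BNS,Ch}. Maurischat and Namoijam \cite{MN} study several such modules at one prime, assuming a linear disjointness property of the torsion fields.

Proposition \ref{irred} is an analogue of Tsuzuki's minimal slope theorem \cite{Ts}; see also \cite{DA}. Its proof is modeled on the linear disjointness arguments of de Jong \cite{dJ} and Tamagawa \cite{Tam}. Example \ref{trinomial} is suggested by the adjoint of an additive polynomial, studied by Ore, Elkies and Poonen \cite{Po}. For more on the algebras $D$, see \cite{PII,Pa}.

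\subsubsection{Torsion finiteness}
The following extends \cite[Theorem 1.3]{DF}.

\begin{thm}\label{torsion}
Let $\psi$ be a core of rank at least two that is linked to none of the cores $\psi_1,\dots,\psi_s$. Let $K_1$ be generated over $K$ by all torsion points of all the $\psi_i$. Then $\psi$ has only finitely many torsion points of order prime to the characteristic over the maximal abelian extension $K_1^{\rm ab}$. In special characteristic the same holds for all torsion points if $r-h>1$.
\end{thm}

\subsection{Structure of this paper}
Section \ref{sec:arith} collects known facts. Section \ref{sec:adj} shows that a dependent pair of primes forces a link, and Section \ref{sec:dual} proves Theorem \ref{dual}. Sections \ref{sec:det}, \ref{sec:res} and \ref{sec:char} treat determinants, residual representations and characteristic primes. Theorems \ref{main} and \ref{torsion} are proved in Section \ref{sec:proof}.

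\subsection{Some simplifications}\label{simpl}
Let $\phi$ be a non-isotrivial Drinfeld $A$-module, and let $\widetilde A$ be the normalization of a maximal commutative subring of $\End_{\Kb}(\phi)$. A module isogenous to $\phi$ extends to a Drinfeld $\widetilde A$-module $\widetilde\phi$. In generic characteristic $\psi=\widetilde\phi$ is a core.

In special characteristic, \cite[Theorem 1.2]{PII} gives a coefficient ring $B\subset\widetilde A$ such that $\End_{\Kb}(\widetilde\phi|_B)$ has center $B$ and contains $\End_{\Kb}(\widetilde\phi|_{B_1})$ for every coefficient ring $B_1\subset\widetilde A$. Then $\psi=\widetilde\phi|_B$ is a core. Only one prime of $\widetilde A$ lies above $\fq_0$ \cite[Proposition 6.7]{DP}. See \cite[\S\,2]{KP} for a summary.

A module over a finite field has torsion $\overline\F_p$, so for isotrivial $\phi$ we take $t\mapsto\tau$ as its core. In all cases there is a surjection $\phi(\Kb)_{\rm tors}\to\psi(\Kb)_{\rm tors}$ with finite kernel that commutes with an open subgroup of $\Gamma_K$.

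Commensurability is insensitive to finite extensions of $K$, so we assume the following for each core. Let $k$ be the constant field of $K$.
\begin{itemize}
\item[] \textbf{Simplification 1}: $\psi$ and its endomorphisms are defined over $K$.
\item[] \textbf{Simplification 2}: in generic characteristic, $K$ contains the Hilbert class field of $\nu(B)$. In special characteristic, $\fq_0^{[k:B/\fq_0]}=c^dB$ for some $c\in B$.
\end{itemize}

\section{Arithmetic of Drinfeld modules}\label{sec:arith}
In this section $\psi$ is a core.

\subsection{Endomorphisms and Tate modules}\label{endo}
We use the following standard facts \cite{Dr,Ge,La}.

The algebra $D\otimes E_\infty$ embeds in a central division algebra of degree $r$ over $E_\infty$ (see also \cite[\S\,2]{Zy}). In special characteristic, $D\otimes E_{\fq_0}$ embeds in the endomorphism algebra $\mathcal H$ of the formal module of $\psi$ over $\Kb$. This is a central division algebra of degree $h$ over $E_{\fq_0}$, determined by $h$.

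Supersingular modules $\omega$, those whose rank and height agree, exist for every special $\nu$ and every rank $h$. They are isotrivial. Their endomorphism algebra $D_\omega$ is central of degree $h$ over $E$, is split at all $\fq\in\Sigma$, and equals $\mathcal H$ at $\fq_0$. So an open subgroup of $\Gamma_K$ acts on $V_\fq\omega$, for $\fq\in\Sigma$, through a scalar character $\lambda$.

\begin{lem}\label{brauer}
We have $\gcd(d,n)=1$, and $D$ splits at every $\fq\in\Sigma$. In special characteristic, $D\otimes E_{\fq_0}$ is a division algebra, $d\mid h$, $d^2\mid r-h$, and the Brauer class $[\mathcal H]-[D\otimes E_{\fq_0}]$ has order $h/d$.
\end{lem}

\begin{proof}
The division algebra at $\infty$ has exponent $dn$. It is the tensor product of $D\otimes E_\infty$ and its centralizer, which have degrees $d$ and $n$. Hence $\gcd(d,n)=1$. Likewise $\End(V_\fq\psi)$ is the tensor product of $D\otimes E_\fq$ and an algebra of degree $n$, so $[D\otimes E_\fq]$ is killed by both $d$ and $n$. Finally, the centralizer of $D\otimes E_{\fq_0}$ in $\mathcal H$ is a division algebra of degree $h/d$, and $V_{\fq_0}\psi$ is a vector space over $D\otimes E_{\fq_0}$.
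\end{proof}

Thus for $\fq\in\Sigma$ the space $V_\fq\psi$ is a sum of $d$ copies of an $n$-dimensional representation, which we identify with $\rho_\fq$. We view $G$ as an open subgroup of $\GL_n(\widehat B)$. By Theorem \ref{single}, $\rho_\fq$ is absolutely irreducible on every open subgroup of $\Gamma_K$. If $r\ge2$ then $n\geq2$, because $d=1$ in generic characteristic and $d\le h<r$ in special characteristic.

\subsection{Motives}\label{motives}
Let $\F_q$ be the constant field of $E$. The motive $M(\psi)$ is the $B\otimes_{\F_q}K$-module of $\F_q$-linear polynomials over $K$, with its semilinear $q$-Frobenius. It is pure of weight $1/r$. For $\fq\in\Sigma$, the functor $V_\fq$ extends to a contravariant tensor functor on motives. The Tate conjecture \cite{Tag,Tam,St} states that
\begin{equation}\label{tate}
\Hom_K(M,M')\otimes_BE_\fq\simeq\Hom_{\Gamma_K}(V_\fq M',V_\fq M).
\end{equation}

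For any prime $\fq$ and any finite extension $L$ of $E_\fq$, Frobenius modules of slope zero over $L\widehat\otimes_{\F_q}K$ are anti-equivalent to continuous $L$-representations of $\Gamma_K$ \cite[Proposition 4.1.1]{Ka}. The module $M(\psi)\otimes(L\widehat\otimes K)$ has a largest submodule of slope zero. It comes from the \'etale quotient of $\psi[\fq^\infty]$ and corresponds to $V_\fq\psi\otimes L$ \cite{HS}. For $\fq\in\Sigma$ it is the whole module. At $\fq_0$ the slopes are $0$ and $1/h$ \cite[Chapter 2]{La}.

\subsection{Specialization}
Let $X$ be a normal affine integral scheme of finite type over $\F_p$, with function field $K$, on which all modules under discussion have good reduction. We shrink $X$ freely. For a closed point $x$, let $\fq_x$ and $h_x$ be the characteristic and the height of the reduction, and put $m_x=[\kappa(x):B/\fq_x]$. In special characteristic we assume $h_x=h$ for all $x$.

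\begin{thm}\label{frob}
The polynomial $P_x=\det(T-\rho_\fq(\Frob_x))$ lies in $B[T]$ and is independent of $\fq\in\Sigma\setminus\{\fq_x\}$. Moreover:
\begin{enumerate}
\item $P_x$ is a power of a polynomial that is irreducible over $E_\infty$.
\item Its roots are units at all places not above $\fq_x$ or $\infty$.
\item For a valuation extending the normalized valuation at $\fq_x$, exactly $h_x/d$ roots have valuation $m_x/h_x$, and the others are units.
\item In special characteristic $\rho_{\fq_0}$ is unramified on $X$. The eigenvalues of $\Frob_x$ on $V_{\fq_0}\psi$ are the unit roots in (3), each repeated $d$ times.
\end{enumerate}
\end{thm}

\begin{proof}
For the characteristic polynomial $P_x^d$ on $V_\fq\psi$, this is the theory of Drinfeld modules over finite fields \cite{Dr,Ge}. The coefficients of its monic $d$-th root are purely inseparable over $E$ and lie in $E_\fq$. They lie in $E$ because $E_\fq/E$ is separable.
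\end{proof}

Put $a(g)={\rm Tr}(g){\rm Tr}(g^{-1})$ and $a_x=a(\rho_\fq(\Frob_x))\in E$. Then $a_x=\sum_{i,j}\alpha_i/\alpha_j$, where the $\alpha_i$ are the roots of $P_x$. By Theorem \ref{frob},
\begin{equation}\label{pole}
\text{$a_x$ has no pole except possibly at $\fq_x$, of order at most $m_x/h_x$.}
\end{equation}
If $a_x$ has a pole, then $h_x<r$.

Call $Z\subset|X|$ \emph{thick} if it contains all closed points of some dense open subscheme that have a prescribed Frobenius class in some finite Galois extension of $K$. Call $Z$ \emph{negligible} if $\sum_{x\in Z}|\kappa(x)|^{-\dim X}<\infty$. If $K$ is infinite, thick sets are not negligible, by the Chebotarev theorem \cite[Appendix B]{P}.

\begin{lem}\label{coinc}
Let $f,g\in\mathcal O(X)$, with $f$ transcendental over $\F_p$.
\begin{enumerate}
\item The set of $x$ with $\F_p(f(x))\ne\kappa(x)$ is negligible.
\item If $g\ne f^{p^j}$ for all $j\in\Z$, the set of $x$ at which $f(x)$ and $g(x)$ are conjugate over $\F_p$ is negligible.
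\end{enumerate}
\end{lem}

\begin{proof}
Put $e=\dim X$. A point of degree $m$ in either set is a zero of a nonzero function of the form $f^{p^j}-f$, $f^{p^j}-g$ or $g^{p^j}-f$, with $0\le j\le m/2$. By B\'ezout's theorem the zero locus has degree $O(p^j)$. It has dimension $e-1$, so it has $O(p^{j+m(e-1)})$ points over $\F_{p^m}$. The points of degree $m$ therefore contribute $O(p^{-m/2})$ to the sum.
\end{proof}

\section{Adjoint Galois representation of two Drinfeld modules}\label{sec:adj}

\subsection{Compact subgroups of linear algebraic groups}
Say that a profinite group satisfies (FAb) if the closed commutator subgroup of each open subgroup is open.

\begin{lem}\label{fab}
Let $\mathcal A$ be a central simple algebra over a local field $L$. Compact open subgroups of $\SL_1(\mathcal A)$ satisfy (FAb). So do $S$ and $S^\full$.
\end{lem}

\begin{proof}
An open subgroup $\Omega$ is Zariski dense. Over $\overline L$, the span of the spaces $(1-{\rm Ad}\,\gamma)\mathfrak{sl}$ for $\gamma\in\Omega$ therefore contains all nilpotent matrices of rank one, so it is all of $\mathfrak{sl}$. For suitable $\gamma_1,\dots,\gamma_m\in\Omega$, the map $(g_j)\mapsto\prod_j[g_j,\gamma_j]$ is thus a submersion at the identity. This proves the first claim. The second follows because $\SL_n(B_\fq)$ is perfect when $|B/\fq|>3$.
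\end{proof}

Let $\Gamma_K^\der$ be the closed commutator subgroup of $\Gamma_K$. By the lemma, the image of $\Gamma_K$ contains an open subgroup of a finite product of groups $S_\fq$ or $S$ if and only if the image of $\Gamma_K^\der$ is open in that product.

We need Pink's theorem only in type $A$. There an isogeny of adjoint groups with nonzero derivative is an isomorphism, so it reads as follows.

\begin{thm}[{\cite[Theorem 0.2]{PC}}]\label{pink}
Let $R$ be a finite product of local fields and $\mathcal G$ an absolutely simple adjoint group of type $A$ over $R$. Let $\Gamma\subset\mathcal G(R)$ be a compact subgroup that is Zariski dense in each fiber. Then there are a closed semisimple subring $R_0$, over which $R$ is finite, and a model $\mathcal G_0$ of $\mathcal G$ over $R_0$, such that $\Gamma\subset\mathcal G_0(R_0)$ and the commutators of $\Gamma$ topologically generate an open subgroup of $\widetilde{\mathcal G}_0(R_0)$. Here $\widetilde{\mathcal G}_0$ is the universal covering.
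\end{thm}

\begin{lem}\label{graph}
Let $\mathcal A,\mathcal A'$ be central simple algebras of degree at least two over local fields $L,L'$. Let $\Gamma\subset\mathcal A^\times\times\mathcal A'^\times$ be a compact subgroup whose projections contain open subgroups of $\SL_1(\mathcal A)$ and $\SL_1(\mathcal A')$. Then either $\Gamma$ contains an open subgroup of $\SL_1(\mathcal A)\times\SL_1(\mathcal A')$, or its projective image lies in the graph of an isomorphism $\PGL_1(\mathcal A)\simeq\PGL_1(\mathcal A')$ of algebraic groups over a topological isomorphism $L\simeq L'$.
\end{lem}

\begin{proof}
Apply Theorem \ref{pink} with $R=L\times L'$, and let $L_0$ be the image of $R_0$ in $L$. By Lemma \ref{fab}, $\widetilde{\mathcal G}_0(L_0)$ is open in $\SL_1(\mathcal A)$. Comparing dimensions of $L_0$-analytic manifolds gives $L_0=L$. The same holds for $L'$. So $R_0$ is either $R$ or the graph of an isomorphism, and these give the two cases.
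\end{proof}

\subsection{Fields of traces}
For the rest of this section, $\psi$ and $\psi'$ are cores of rank at least two. For $Z\subset|X|$ put $E_Z=\F_p(a_x:x\in Z)$.

\begin{lem}\label{traces}
Let $Z$ be thick.
\begin{enumerate}
\item $E/E_Z$ is finite and purely inseparable. If $n\geq3$, then $E_Z=E$.
\item If $a_x\mapsto a'_x$ defines an isomorphism $E_Z\simeq E'_Z$, then some pair in $\Sigma\times\Sigma'$ is dependent.
\end{enumerate}
\end{lem}

\begin{proof}
On the diagonal torus of $\SL_n$ we have $a=n+\sum_{i\ne j}t_i/t_j$. The characters $t_i/t_j$ are distinct, and for $n\ge3$ they are not $p$-th powers. So $a$ is nonconstant on $\SL_n$, and $da\neq0$ if $n\geq3$. For $g_0\in\GL_n(E_\fq)$, the function $g\mapsto a(g_0g)$ on $\SL_n$ is geometrically a translate of $a$. Hence, for any open subgroup $\Omega\subset\SL_n(E_\fq)$, the set $a(g_0\Omega)$ is infinite, and it has interior points if $n\ge3$.

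By the Chebotarev theorem and Theorem \ref{single}, the closure of $\{a_x:x\in Z\}$ in $E_\fq$ contains such a set for each $\fq\in\Sigma$. So $E/E_Z$ is finite, and $E_Z\not\subset E^p$ if $n\ge3$.

Similarly, if $(\fq,\fq')\in\Sigma\times\Sigma'$ is independent, the closure of $\{(a_x,a'_x):x\in Z\}$ contains a set $\{a(g_0)\}\times a(g_0'\Omega')$. In the situation of (2), suppose that $\fq$ and $\fq'$ induce corresponding places of $E_Z$ and $E'_Z$. Then that closure lies in the graph of an isomorphism of completions. So every such pair is dependent, which proves (2).

Apply this with $\psi'=\psi$. By Theorem \ref{single}, no two distinct primes in $\Sigma$ induce the same place of $E_Z$. A nontrivial separable extension has infinitely many split places, so $E/E_Z$ is purely inseparable. This proves (1).
\end{proof}

\subsection{Adjoint representation at two maximal ideals}

\begin{thm}\label{rigid}
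If some pair $(\fq,\fq')\in\Sigma\times\Sigma'$ is dependent, then $\psi$ and $\psi'$ are linked. Conversely, if they are linked through $\sigma:B\simeq B'$, then $(\fq,\sigma\fq)$ is dependent for every $\fq\in\Sigma$.
\end{thm}

\begin{proof}
Conjugation by $\tau^j$ does not change the Galois representation. So for linked cores, Schur's lemma shows that $\rho'_{\sigma\fq}$ is isomorphic to $\rho_\fq$ or to $\lambda\otimes\rho_\fq^\vee$ on an open subgroup. This proves the converse. Now let $(\fq,\fq')$ be dependent. We proceed in five steps.

\step{i} \emph{The fields $E$ and $E'$.}
Lemma \ref{graph} gives $n=n'$ and an isomorphism $\sigma:E_\fq\simeq E'_{\fq'}$. Every automorphism of $\PGL_n$ is inner up to inverse transpose. So there is a character $\chi$ such that, via $\sigma$,
\[
(+)\quad\rho'_{\fq'}\simeq\chi\otimes\rho_\fq\qquad\text{or}\qquad(-)\quad\rho'_{\fq'}\simeq\chi\otimes\rho_\fq^\vee .
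\]
Shrink $X$ so that $\fq_x\neq\fq$ and $\fq'_x\neq\fq'$ for all $x$. Then $\sigma(a_x)=a'_x$ for all $x$. By Lemma \ref{traces}, $E$ is the set of elements of $E_\fq$ that are purely inseparable over $E_{|X|}$, and likewise for $E'$. Hence $\sigma(E)=E'$. We identify the two fields, so that $\fq=\fq'$.

Let $Z$ be the set of $x$ for which $a_x$ is transcendental over $\F_p$. It is thick, because $E_\fq$ has only finitely many algebraic elements and $a\circ\rho_\fq$ takes infinitely many values. For $x\in Z$ the traces of $\rho_\fq(\Frob_x)^{\pm1}$ are nonzero, so $\chi_x=\chi(\Frob_x)$ lies in $E^\times$. The roots of $P'_x$ are the $\chi_x\alpha_i^{\pm1}$.

\step{ii} \emph{The characteristics.}
For $x\in Z$ the element $a_x=a'_x$ has a pole. So \eqref{pole} gives $\fq_x=\fq'_x$ as places of $E$. Since $Z$ is Zariski dense, either both modules have special characteristic or both have generic characteristic.

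In the first case $\fq_0=\fq_0'$, and the two embeddings of its residue field into $K$ differ by a power of Frobenius.

In the second case let $t\in E$ be nonconstant. The values of $\nu(t)$ and $\nu'(t)$ are conjugate at every $x\in Z$ where they are defined. By Lemma \ref{coinc}, $\nu'(t)=\nu(t)^{p^j}$ for some $j\in\Z$. So $L=\nu(E)\nu'(E)$ is a global field. Comparing its degrees over $\F_p(\nu(t))$ and $\F_p(\nu'(t))$ gives $p^j=[L:\nu'(E)]/[L:\nu(E)]$. Thus $j$ does not depend on $t$, and $\nu'=\nu^{p^j}$.

In either case, after conjugating one module by a power of $\tau$, we may assume that $\nu$ and $\nu'$ define the same $K$-point of the curve of $E$.

\step{iii} \emph{The places at infinity.}
Suppose $\infty'\neq\infty$. By Step (ii), $\infty'$ is then a prime $\fl\in\Sigma$. By Theorem \ref{single}, $\rho_\fl(\Gamma_K)$ contains a matrix $g$ with $n$ distinct eigenvalues in $E_\fl$ and with $a(g)$ transcendental. Both conditions are open. So for some $x\in Z$ the polynomial $P_x$ has $n$ distinct roots in $E_{\infty'}$. Since $\chi_x\in E$, so does $P'_x$. This contradicts Theorem \ref{frob}(1) for $\psi'$. Hence $B=B'$ and $\nu=\nu'$.

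\step{iv} \emph{The slopes.}
Let $x\in Z$. The roots of $P_x$ have exactly two valuations above $\fq_x$, and these differ by $m_x/h_x$. The same applies to $P'_x$. Hence $h_x=h'_x$. Counting the roots of larger valuation gives
\begin{equation}\label{slopes}
d=d'\ \text{ in case }(+),\qquad
\frac{h_x}d+\frac{h_x}{d'}=n\ \text{ and }\ v_{\fq_x}(\chi_x)=\frac{m_x}{h_x}\ \text{ in case }(-).
\end{equation}

\step{v} \emph{The link.}
In case $(+)$, the elements $P_x(0)$ and $P'_x(0)$ generate the same ideal for every $x\in|X|$. So $\chi^n$ takes values in the finite group $B^\times$. After enlarging $K$ we get $V_\fq\psi\simeq V_\fq\psi'$, and \eqref{tate} gives an isogeny.

For $n=2$, case $(-)$ is an instance of case $(+)$. So assume $(-)$ and $n\geq3$. In generic characteristic $d=d'=1$, so $h_x=n/2>1$ for all $x\in Z$. By Lemma \ref{coinc}(1), some $x\in Z$ has $m_x=1$. Then $a_x$ has no pole by \eqref{pole}, a contradiction.

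So the characteristic is special, and $h=h'$. Take $\omega$ supersingular of rank $h$, and enlarge $K$ so that its character $\lambda$ is defined on $\Gamma_K$. By \eqref{slopes} and Theorem \ref{frob}, for every $x\in|X|$ both $\chi_x^n=P_x(0)P'_x(0)$ and $\lambda(\Frob_x)^n$ generate $\fq_0^{nm_x/h}$. So $\chi/\lambda$ has finite order. After enlarging $K$ again, there is a nonzero equivariant map $V_\fq\psi\otimes V_\fq\psi'\to V_\fq\omega$. By \eqref{tate}, $\psi$ and $\psi'$ are dual.
\end{proof}

\section{Dual Drinfeld modules}\label{sec:dual}

\begin{proof}[Proof of Theorem \ref{dual}]
We enlarge $K$ as needed.

\step{i} \emph{Necessity and uniqueness.}
Let $\psi'$ be a core that is dual to $\psi$ through $\omega$. Then $\rho'_\fq\simeq\lambda\otimes\rho_\fq^\vee$. By Step (iv) above, $h'=h$, the rank of $\omega$ is $h$, and $h/d+h/d'=n$.

By \eqref{tate}, the space $\Hom(M(\omega),M(\psi)\otimes M(\psi'))\otimes E$ has dimension $hdd'$. It is a module over $D_\omega\otimes D^{\rm op}\otimes D'^{\rm op}$, which is central simple of degree $hdd'$ and hence split. The class of $D_\omega$ has order $h$, so $h\mid dd'$. On the other hand, $d^2\mid r-h$ means that $d$ divides $n-h/d=h/d'$. Thus $h=dd'$ and $n=d+d'$. It follows that $r-h=d^2$ and $\gcd(d,d')=\gcd(d,n)=1$.

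By Theorem \ref{frob}, the rank $h$ determines $\lambda$ up to a character of finite order. So $\psi$ determines $V_\fq\psi'$ on an open subgroup, and uniqueness follows from \eqref{tate}.

\step{ii} \emph{Existence.}
Suppose $r-h=d^2$. Put $d'=h/d$ and $r'=d'n$, and take $\omega$ supersingular of rank $h$. Over $\Kb$ consider the motive $N=M(\psi)^\vee\otimes M(\omega)$, which need not be effective. It is pure of weight $1/h-1/r=1/r'$.

The algebra $D\otimes D_\omega^{\rm op}$, of degree $d^2d'$, acts on $N$ up to isogeny. By Lemma \ref{brauer} it is split at all $\fq\in\Sigma$ and has order $d'$ at $\fq_0$, so its index is $d'$. Hence $N$ is isogenous to $N_0^{d^2}$, where $N_0$ has rank $rh/d^2=r'$.

The slopes of $N_0$ at $\fq_0$ are $0$ and $1/h$. The Frobenius $\Phi$ of $N_0$ cyclically permutes its completions at the $e=\deg\fq_0$ points above $\fq_0$. By the Dieudonn\'e--Manin classification, the completion at the point $\nu$ has a lattice $\Lambda$ with $\Phi^e\Lambda\subset\Lambda$. Modify $N_0$ above $\fq_0$ by using the lattices $\Lambda,\Phi\Lambda,\dots,\Phi^{e-1}\Lambda$. The result is an effective motive of characteristic $\nu$. Its dimension is its rank times its weight \cite[Proposition 1.2]{BH}, which is $1$. It is finitely generated over $\Kb\{\Phi\}$ because its weight is positive \cite[Theorem 5.3.1]{Tae}. So it equals $M(\psi')$ for a Drinfeld module $\psi'$. Some component of the natural map $M(\omega)\to M(\psi)\otimes N$ is nonzero, so $\psi'$ is dual to $\psi$.

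It remains to see that $\psi'$ is a core. We have $V_\fq\psi'\simeq(\lambda\otimes\rho_\fq^\vee)^{d'}$. So $\psi'$ is not isotrivial, and $\End(\psi')$ has center $B$ by \eqref{tate}. Let $B_1\subset B$ be a coefficient ring with fraction field $E_1$, and let $\fp$ be a prime of $B_1$ not below $\fq_0$. By Theorem \ref{single}, an endomorphism of $\psi'|_{B_1}$ commutes with an open subgroup of $\prod_{\fq\mid\fp}\SL_n(B_\fq)$ acting on $\bigoplus_{\fq\mid\fp}V_\fq\psi'$. This subgroup contains all elementary matrices near $1$, so it spans $\prod_{\fq\mid\fp}{\rm Mat}_n(E_\fq)$ over $E_{1,\fp}$. Hence the endomorphism commutes with $B$.

The last assertion of the theorem is proved by the following example.
\end{proof}

\begin{exam}\label{trinomial}
Let $d,d'$ be coprime, $n=d+d'$, and $K=\F_{p^{dd'}}(u)$. Put
\[
f=\tau^n+u\tau^{d'},\qquad f'=\tau^n-u^{p^d}\tau^d,
\]
and define $\F_p[t]$-modules by $\phi_t=f^d$, $\phi'_t=f'^{\,d'}$ and $\omega_t=\tau^{dd'}$.

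We first check that $\phi$ is a core; the argument for $\phi'$ is the same. It is not isotrivial, since $\phi_t$ is monic and has a nonconstant coefficient. The elements $f$ and $\F_{p^d}$ generate a cyclic algebra $D_1$ of degree $d$ over $F=\F_p(t)$. Let $\psi$ be the core of $\phi$. By \S\,\ref{simpl}, the division algebra $D\otimes E_{\fq_0}$ contains $D_1\otimes F_{(t)}$ and acts on $0\neq V_{\fq_0}\psi\subset V_{(t)}\phi$. Taking dimensions over $F_{(t)}$ gives
\[
d^2\le\dim(D\otimes E_{\fq_0})\le\dim V_{\fq_0}\psi\le\dim V_{(t)}\phi=dn-dd'=d^2 .
\]
So $D\otimes E_{\fq_0}=D_1\otimes F_{(t)}$, whence $F\subset E$ and $E_{\fq_0}=F_{(t)}$. Also $V_{\fq_0}\psi=V_{(t)}\phi$, so $\fq_0$ is the only prime above $(t)$. Thus $E=F$ and $D=D_1$.

On $(M(\phi)\otimes M(\phi'))[1/t]$ the operators $f$ and $f'$ commute and satisfy $f^d=f'^{\,d'}=t$. Hence $f=\mu^{d'}$ and $f'=\mu^d$ for an invertible operator $\mu$. Write $e_j$ and $e'_j$ for $\tau^j$ in the two motives, and set
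\[
w=\sum_{j=0}^{n-1}\mu^{-j}\,e_{j+n}\otimes e'_j+\sum_{j=d}^{n-1}u^{p^j}\mu^{-j}\,e_{j+d'}\otimes e'_j .
\]
Then $w\ne0$, because $e'_0,\dots,e'_{n-1}$ is a basis over $K[f']$ and the coefficient of $e'_0$ is $e_n$. The sums telescope, and $e_{2n}+u^{p^n}e_{n+d'}$ is the image of $e_n$ under the operator $f$. This gives
\[
\mu^{-1}\tau w-w=\mu^{-d}\,e_n\otimes(e'_n-u^{p^d}e'_d)-e_n\otimes e'_0=0 .
\]
Hence $\tau^{dd'}w=tw$. For large $m$, the assignment $1\mapsto t^mw$ defines a nonzero morphism $M(\omega)\to M(\phi)\otimes M(\phi')$. So $\phi$ and $\phi'$ are dual.
\end{exam}

\section{Determinant representation}\label{sec:det}

Let $\psi$ be a core of generic characteristic, and let $I_E^{\rm f}$ be the group of finite ideles of $E$. Class field theory identifies $I^{\rm f}_E/E^\times$ with the Galois group of the maximal abelian extension of $E$ that is split at $\infty$. We let uniformizers correspond to arithmetic Frobenius elements. Define $\delta(\gamma)$ as the inverse of the restriction of $\gamma$ to this extension along $\nu$. It lies in $\widehat B^\times/B^\times$ by Simplification 2.

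In special characteristic, put $\delta(\gamma)=c^m$ when $\gamma$ acts on $\overline k$ as $\Frob_k^m$, with $m\in\widehat\Z$.

\begin{prop}\label{det}
We have $\det\rho\equiv\delta\pmod{B^\times}$.
\end{prop}

\begin{proof}
It suffices to compare the components in a finite subset of $\Sigma$. By the Chebotarev theorem we may evaluate at $\Frob_x$, with $\fq_x$ outside that subset. Both sides are then represented by an element $b\in B$ with $b^dB=\fq_x^{m_x}$. For $\det\rho$ this is Theorem \ref{frob}, and for $\delta$ it follows from the definition.
\end{proof}

Now take cores $\psi_1,\dots,\psi_s$. For $\psi_i$ of generic characteristic, the algebraic closure of $\nu_i(E_i)$ in $K$ is a global field $L_{\alpha(i)}$. Let $L_1,\dots,L_m$ be the distinct fields that arise, and $I_{L_\alpha}$ their idele groups.

\begin{prop}\label{closed}
Suppose that $L_1\cdots L_m$ has transcendence degree $m$, as is automatic for $m\le2$. For $N\in\Z$ and ideles $z_\alpha\in I_{L_\alpha}$ of degree $N$ over $k$, form the tuple whose $i$-th entry is
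\[
\big({\rm N}_{L_{\alpha(i)}/E_i}(z_{\alpha(i)})^{\rm f}\big)^{-1}\bmod E_i^\times\quad\text{or}\quad c_i^N,
\]
according as $\psi_i$ has generic or special characteristic. Then $\Delta$ is open in the closure of the group of all these tuples.
\end{prop}

\begin{proof}
The field $L=kL_1\cdots L_m$ is the function field of a product of geometrically connected curves over $k$. So $\Gamma_L$ maps onto the fiber product of the groups $\Gal(L_\alpha^{\rm ab}/L_\alpha)$ over $\Gal(\overline k/k)$. The image of $\Gamma_K$ in $\Gamma_L$ is open, because $K/L$ is finitely generated. The tuples $(N,(z_\alpha))$ have dense image in the fiber product, and restriction to $E_i$ corresponds to the norm.
\end{proof}

\begin{rem}\label{recover}
Suppose the $\psi_i$ are cores of $A$-modules $\phi_i$ with a common generic characteristic. Then $m=1$, and ideles supported above $\infty$ give the trivial tuple. So $\Delta$ is commensurable with the image of the unit ideles of $L_1$ under the norms. For $s=2$ this image is open in the group defined by ${\rm N}_{E_1/E_1\cap E_2}={\rm N}_{E_2/E_1\cap E_2}$ \cite[Proposition 4.2]{DF}.

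Moreover, in a link given by $(\sigma,j)$ with $j\geq0$, comparing characteristics gives $\sigma(a^{p^j})=a$ for $a\in A$. So $\phi_2$ is isogenous to $a\mapsto\tau^{-j}\phi_{1,a^{p^j}}\tau^j$, which is the Frobenius twist of \cite{DF}. Thus Theorem \ref{main} contains \cite[Theorem 1.2]{DF}.
\end{rem}

For more than two modules, $\Delta$ cannot be recovered from pairs.

\begin{exam}
Let $L/F$ be biquadratic with one place above $\infty$, and take rank one modules for its three quadratic subfields $E_i$. At a totally split prime $\fp$, use the coordinates $z_1z_2$, $z_1z_3$, $z_1z_4$, $z_1z_2z_3z_4$ for the norms of $(z_1,\dots,z_4)$ in the group $\{{\rm N}_{E_1/F}={\rm N}_{E_2/F}={\rm N}_{E_3/F}\}$. The exponent matrix has determinant $\pm2$, so the cokernel on units is $A_\fp^\times/(A_\fp^\times)^2\neq1$. Hence $\Delta$ has infinite index in the group cut out by the pairwise norm equations.
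\end{exam}

\begin{exam}
The hypothesis of Proposition \ref{closed} is needed. Let $p$ be odd and $K=\F_p(y,z)$. Take the four Carlitz modules $t\mapsto\theta_i+\tau$ with $1/\theta_i=y,\,z,\,y+z,\,y-z$. For $j\geq1$ put $Q_j(T)=T^{1+p^j}$. The Artin--Schreier extensions $T^p-T=Q_j(1/t)$ split at $\infty$ and give distinct characters of $\widehat B^\times/B^\times$. Since
\[
Q_j(y+z)+Q_j(y-z)=2Q_j(y)+2Q_j(z),
\]
infinitely many characters of $(\widehat B^\times/B^\times)^4$ vanish on $\Delta$. So $\Delta$ is not open, although its projection to any two factors is open.
\end{exam}

\section{Image of the residual representation}\label{sec:res}

In this section $\psi$ and $\psi'$ are cores of rank at least two. Put $\Pi_\fq={\rm PSL}_n(B/\fq)$ for $\fq\in\Sigma$.

\subsection{Open subgroups of products}
Suppose $|B/\fq|>3$. Then $\SL_n(B_\fq)$ is perfect, and it is an extension of the simple group $\Pi_\fq$ by a prosolvable group. So every proper closed normal subgroup has trivial image in $\Pi_\fq$. In other words, every nontrivial quotient maps onto $\Pi_\fq$.

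\begin{lem}[Ribet \cite{Ri}]\label{ribet}
Let $C_1,\dots,C_m$ be profinite groups with (FAb), where $m\geq2$. A closed subgroup $H\subset\prod C_i$ with open image in every $C_i\times C_j$, $i\ne j$, is open.
\end{lem}

\begin{proof}
For $j\ne1$ the kernel of $H\to C_j$ has open image in $C_1$. By (FAb), so does the closed iterated commutator of these kernels, which lies in $H\cap C_1$. The same holds for the other factors.
\end{proof}

\begin{lem}\label{adelic}
\begin{enumerate}
\item Let $C$ be a virtually pro-$p$ group with (FAb). A closed subgroup $H\subset C\times S'$ with open image in $S'$ and in every $C\times S'_{\fq'}$ is open.
\item Let $H\subset S\times S'$ be a closed subgroup with open image in $S$, in $S'$ and in every $S_\fq\times S'_{\fq'}$. Suppose that its image in $\Pi_\fq\times\Pi'_{\fq'}$ is the graph of an isomorphism for only finitely many pairs. Then $H$ is open.
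\end{enumerate}
\end{lem}

\begin{proof}
In both parts choose an open subgroup $H_1\subset H$ whose image in $S'$ is a product $\prod\Omega_{\fq'}$. We arrange that finitely many factors are pro-$p$, and that the others equal $\SL_{n'}(B'_{\fq'})$ with $|B'/\fq'|>3$.

(1) The group $\prod\Omega_{\fq'}$ maps onto ${\rm pr}_1(H_1)/(H_1\cap C)$ with kernel $H_1\cap S'$. The nonabelian simple subquotients of $C$ have bounded order. So almost all $\Omega_{\fq'}$ lie in the kernel, and hence in $H$. Apply Lemma \ref{ribet} to $C$ and the finitely many remaining factors.

(2) We claim that $S_\fq\subset H$ for almost all $\fq$. We may assume that $|B/\fq|>3$ and $S_\fq=\SL_n(B_\fq)\subset{\rm pr}_1(H_1)$. The group $N=H_1\cap S$ is normal in ${\rm pr}_1(H_1)$. If $N$ projects onto $S_\fq$, then $N\supset[N,S_\fq]=S_\fq$.

Otherwise $N$ has trivial image in $\Pi_\fq$, so $H_1\to\Pi_\fq$ factors through $\prod\Omega_{\fq'}$. The images of the factors are commuting normal subgroups of $\Pi_\fq$. Hence the map factors through an isomorphism $\Pi'_{\fq'}\simeq\Pi_\fq$ for one $\fq'$. The image of $H$ in $\Pi_\fq\times\Pi'_{\fq'}$ contains its graph with index at most $[H:H_1]$. The graph is a maximal subgroup, so it equals that image once $|\Pi_\fq|>[H:H_1]$. By hypothesis this happens for only finitely many $\fq$, which proves the claim.

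By (1), $H$ has open image in each $S_\fq\times S'$. Apply Lemma \ref{ribet} to $S'$ and the finitely many remaining $S_\fq$.
\end{proof}

\subsection{Two modules}

\begin{thm}\label{pair}
If $\psi$ and $\psi'$ are not linked, then $H=(\rho,\rho')(\Gamma_K^\der)$ is open in $S\times S'$.
\end{thm}

\begin{proof}
By Theorem \ref{rigid}, all pairs in $\Sigma\times\Sigma'$ are independent. Suppose $H$ is not open. By Lemma \ref{adelic}(2), its image in $\Pi_\fq\times\Pi'_{\fq'}$ is the graph of an isomorphism $\beta$ for infinitely many pairs. Both residue fields tend to infinity along these pairs.

For large residue fields of characteristic $p$, such an isomorphism forces $n=n'$. It is composed of a field isomorphism, a conjugation in $\PGL_n$, and possibly the inverse transpose \cite{Di}. In particular $\beta$ extends to $\PGL_n$. The image of $\Gamma_K$ normalizes the graph, and ${\rm PSL}_n$ has trivial centralizer in $\PGL_n$. So the projective image of $\Gamma_K$ lies in the graph of the extension.

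Hence, for each $x$ and almost all of these pairs, the field isomorphism sends $a_x\bmod\fq$ to $a'_x\bmod\fq'$. A nonzero element of $E$ or $E'$ has finitely many zeros. So the $a_x$ and the $a'_x$ satisfy the same polynomial relations over $\F_p$. Lemma \ref{traces}(2) with $Z=|X|$ now gives a dependent pair, a contradiction.
\end{proof}

\section{Galois representation at the characteristic prime}\label{sec:char}

In this section $\psi$ is a core of special characteristic and $L=E_{\fq_0}$. Put $n_0=(r-h)/d$. If $n_0\le1$, then $S_{\fq_0}$ is trivial. So assume $n_0\geq2$, which forces $n\ge3$. The commutant of $D$ in $\End(V_{\fq_0}\psi)$ is central simple of degree $n_0$ over $L$. We regard $\rho_{\fq_0}$ as an $n_0$-dimensional representation over $\overline L$.

\subsection{Irreducibility}

\begin{lem}\label{functional}
Let $Y\subset\Kb$ be the $\F_q$-span of the values of finitely many polynomials on $\psi(\Kb)_{\rm tors}$. For every $f_0\in\Kb^\times$ there is a $K$-linear map $\ell:\Kb\to K$ such that $\ell(f_0)=1$ and $\ell(Y)$ is finite.
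\end{lem}

\begin{proof}
Write $K$ as a finite extension of $K_0=\F_p(y_1/y_0,\dots,y_e/y_0)$, where $R=\F_p[y_0,\dots,y_e]$ is a polynomial ring and $y_0$ is an indeterminate over $\Kb$. Call a subset of $\Kb$ \emph{bounded} if multiplication by some nonzero homogeneous $b\in R$ makes all its elements integral over $R$. Finite sets are bounded. So are sums, products and $\F_q$-spans of bounded sets.

Let $\psi_t=\sum_{i\le m}u_i\tau^i$, with $t\in B$ nonconstant and $u_m\neq0$. For every valuation, a torsion point $\xi$ satisfies $|\xi|\le\max_i(1,|u_i/u_m|,|1/u_m|)$. Otherwise its iterates under $\psi_t$ would have strictly increasing absolute values. Integrality can be tested on valuations, so $\psi(\Kb)_{\rm tors}$ and $Y$ are bounded.

For a finite extension $K'/K_0$, the integral closure $R'$ of $R$ in $K'(y_0)$ is a finite graded $R$-algebra. A regular ring of characteristic $p$ is a direct summand of every finite extension ring \cite{Ho}. So there is an $R$-linear retraction $R'\to R$, which we may take to be graded. There are only finitely many graded retractions for each $K'$, so we can choose them compatibly for all $K'$. They define a $K_0$-linear map $\ell_0:\Kb\to K_0$ with $\ell_0(1)=1$. It sends a set bounded by $b$ into the finite set $b^{-1}R_{\deg b}$.

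The form $(g,g')\mapsto\ell_0(gg')$ on $K$ is nondegenerate. Define $\ell(f)\in K$ by requiring $\ell_0(g\,\ell(f))=\ell_0(gf/f_0)$ for all $g\in K$. Then $\ell$ is $K$-linear and $\ell(f_0)=1$. Letting $g$ run through a basis of $K/K_0$ shows that $\ell(Y)$ is finite.
\end{proof}

\begin{prop}\label{irred}
The representation $\rho_{\fq_0}$ is irreducible over $\overline L$ on every open subgroup of $\Gamma_K$.
\end{prop}

\begin{proof}
Since we may enlarge $K$, it suffices to treat $\Gamma_K$. Let $L'=k'((z))$ be any finite extension of $L$ that splits $D$. Let $\cF$ be the total ring of fractions of $L'\otimes_{\F_q}K$, and consider
\[
\cF\ \subset\ \widehat\cF=(k'\otimes_{\F_q}K)((z))\ \subset\ \widetilde\cF=(k'\otimes_{\F_q}\Kb)((z)).
\]
Each is a finite product of fields that Frobenius permutes transitively. A primitive idempotent of $D\otimes L'$ cuts out a summand $W$ of $V_{\fq_0}\psi\otimes L'$ of dimension $n_0$, and a summand $N$ of $M(\psi)\otimes\cF$ of rank $n$. We must show that $W$ is irreducible.

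\step{i} \emph{$N$ has no Frobenius-stable submodule other than $0$ and $N$.}
Such a submodule would be free of some rank $j$ with $0<j<n$. It would be defined over the total ring of fractions of $L_1\otimes K$, for a finitely generated extension $L_1\subset L'$ of $E$. Take $\fq\in\Sigma$. Since $E_\fq$ has infinite transcendence degree, $L_1$ embeds over $E$ into a finite extension $L''$ of $E_\fq$. We obtain a Frobenius submodule of rank $j$ of $M(\psi)\otimes(L''\widehat\otimes K)$, necessarily of slope zero. By \S\,\ref{motives}, it gives a quotient of dimension $j$ of $V_\fq\psi\otimes L''$. This is impossible, because $\rho_\fq$ is absolutely irreducible of dimension $n$.

\step{ii} \emph{The pairing.}
A residue pairing identifies $\Hom_{\F_q}(L/B_{\fq_0},\Kb)$ with $B_{\fq_0}\widehat\otimes\Kb$. For $v\in T_{\fq_0}\psi$ and $m\in M(\psi)$, put $\langle v,m\rangle=m\circ v$ in this ring. This extends to a pairing
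\[
(V_{\fq_0}\psi\otimes L')\times(M(\psi)\otimes\widehat\cF)\to\widetilde\cF.
\]
It is $\widehat\cF$-linear and Frobenius-equivariant in the second variable, and its left kernel is zero. On the slope zero part it realizes the anti-equivalence of \S\,\ref{motives}.

Let $W_1\subsetneq W$ be a subrepresentation. Then $W/W_1$ corresponds to a nonzero submodule of $N\otimes\widehat\cF$ that annihilates $W_1$.

\step{iii} \emph{Descent of the annihilator.}
Choose $m_1,\dots,m_r\in M(\psi)$ forming a basis over $\cF$, and let $Y$ be the span of their values on the torsion points. All the series $\langle v,m_i\rangle$ have coefficients in $k'\otimes Y$. Apply the maps $\ell$ of Lemma \ref{functional} to the coefficients. This gives $\widehat\cF$-linear maps $\widetilde\cF\to\widehat\cF$ with no common kernel. Hence $\sum g_im_i$, with $g_i\in\widehat\cF$, annihilates $W_1$ if and only if
\[
\sum_ig_i\,\ell(\langle v,m_i\rangle)=0\qquad\text{for all $v\in W_1$ and all $\ell$}.
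\]
Since $\ell(Y)$ is finite, each $\ell(\langle v,m_i\rangle)$ lies in $L'\otimes K\subset\cF$. So the annihilator of $W_1$ is defined over $\cF$.

By Step (ii), its intersection with $N$ is therefore nonzero. This intersection is Frobenius-stable, so it equals $N$ by Step (i). Since $W$ annihilates the summand complementary to $N$, we get $W_1=0$.
\end{proof}

\subsection{Ratios of Frobenius eigenvalues}\label{ratios}
A \emph{ratio} of $P_x$ is a quotient $\alpha_i/\alpha_j$ of its roots with $i\ne j$. The next two observations apply to any core of rank at least two.

Let $\widetilde E/E$ be finite. Infinitely many primes of $B$ lie below a place of $\widetilde E$ with the same residue field. Choose two large ones, $\fl_1$ and $\fl_2$. Choose elements of $\SL_n(B/\fl_1)$ and $\SL_n(B/\fl_2)$ with separable characteristic polynomials of factorization types $(n)$ and $(1,n-1)$. By Theorem \ref{single}, these types occur for a thick set of $x$. For such $x$, the polynomial $P_x$ is separable and its Galois group over $\widetilde E$ is doubly transitive. Using more primes, we can arrange this for two extensions of $E$ at once. By Theorem \ref{pair}, we can also arrange it for two unlinked cores at once.

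If the Galois group is doubly transitive, all ratios are conjugate, and the sum-zero part of $\mathbb Q^n$ is an irreducible representation. So either all ratios are roots of unity, or the $\alpha_i/\alpha_1$ with $i>1$ are multiplicatively independent. In the latter case the ratios are distinct and transcendental over $\F_p$. The latter case holds for our $\psi$, because $0<h<r$.

\begin{lem}\label{key}
Let $\psi'$ be a core of rank at least two that is equal to $\psi$ or not linked to $\psi$. Let $\iota$ and $\iota'$ embed $E$ and $E'$ into an algebraically closed field. Suppose that $\iota P_x$ and $\iota'P'_x$ have a common ratio for every $x\in|X|$. Then $\psi'=\psi$ and $\iota'=\iota$.
\end{lem}

\begin{proof}
For some $x$ the common ratio is transcendental, so $\widetilde E=\iota(E)\iota'(E')$ is a global field. Choose a thick set $Z$ on which both polynomials have doubly transitive Galois group over $\widetilde E$. For $x\in Z$, the conjugates of the common ratio are exactly the $n(n-1)$ ratios of $\iota P_x$. They are also exactly the $n'(n'-1)$ ratios of $\iota'P'_x$. Hence $n=n'$ and $\iota(a_x)=\iota'(a'_x)$.

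If the cores are not linked, this contradicts Lemma \ref{traces}(2) and Theorem \ref{rigid}. So $\psi'=\psi$, and $\iota'=\iota$ by Lemma \ref{traces}(1).
\end{proof}

\begin{thm}\label{charprime}
\begin{enumerate}
\item $\rho_{\fq_0}(\Gamma_K)$ contains an open subgroup of $S_{\fq_0}$.
\item Let $\psi'$ be as in Lemma \ref{key}. Let $\fq'$ be any maximal ideal of $B'$, different from $\fq_0$ if $\psi'=\psi$. Then $(\fq_0,\fq')$ is independent.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $Z$ be a thick set on which $P_x$ has doubly transitive Galois group over $E$. For $x\in Z$, Theorem \ref{frob}(4) and \S\,\ref{ratios} show that $\Frob_x$ generates a Zariski dense subgroup of a maximal torus of $\PGL_{n_0}$. By Proposition \ref{irred}, the identity component of the Zariski closure of the projective image acts irreducibly, so it is reductive. A connected reductive subgroup of maximal rank in type $A$ is block diagonal. Hence the projective image is Zariski dense.

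Theorem \ref{pink} now gives a model over a closed subfield $L_0\subset L$, and we must show that $L_0=L$. Let $Q_x=\prod_{i\ne j}(T-\alpha_i/\alpha_j)$, the product being over the unit roots. Up to a power of $T-1$, this is the characteristic polynomial of $\Frob_x$ on the Lie algebra of the model. So $Q_x\in L_0[T]$. By Lemma \ref{key}, any two $L_0$-embeddings $L\to\overline L$ agree on $E$, and hence on $L$ by continuity. Thus $L/L_0$ is purely inseparable.

Suppose $L_0\neq L$, so that $L_0\subset L^p$. For $x\in Z$ the polynomial $Q_x$ is separable, so its roots are $p$-th powers in $L^{\rm sep}$. They lie in $E^{\rm sep}$ and $L/E$ is separable, so they are $p$-th powers in $E^{\rm sep}$. The same then holds for their conjugates, which are all the ratios of $P_x$. Hence $a_x\in E^p$ for all $x\in Z$. Since $n\geq3$, this contradicts Lemma \ref{traces}(1).

(2) We may assume that $S'_{\fq'}$ is nontrivial. By (1) and Theorem \ref{single}, Lemma \ref{graph} applies. If the pair is dependent, we get $\sigma:L\simeq E'_{\fq'}$ and an isomorphism of adjoint groups that matches the Frobenius elements. After shrinking $X$, the polynomials $\sigma P_x$ and $P'_x$ then have a common ratio for every $x$. By Lemma \ref{key}, $\psi'=\psi$ and $\sigma|_E$ is the identity. So $\fq'=\fq_0$, which was excluded.
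\end{proof}

\section{Proof of the main theorem and torsion finiteness}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1)$\Rightarrow$(4). Write $\prod_iS_i^\full$ as the finite product of the nontrivial groups among the $S_i$ and the $S_{i,\fq_0}$. They all satisfy (FAb) by Lemma \ref{fab}. The group $\Gamma_K^\der$ has open image in each of them, by Theorems \ref{single} and \ref{charprime}(1). It also has open image in each pair:
\begin{itemize}
\item in $S_i\times S_j$ by Theorem \ref{pair};
\item in $S_{i,\fq_0}\times S_{j,\fq_0}$ by Theorem \ref{charprime}(2);
\item in $S_{i,\fq_0}\times S_j$, including $j=i$, by Theorem \ref{charprime}(2) and Lemma \ref{adelic}(1).
\end{itemize}
Lemma \ref{ribet} now gives (4).

(4)$\Rightarrow$(3). By Proposition \ref{det}, the image lies in $U$, and together with $\prod_iS_i$ it generates a subgroup of index at most $\prod_i|B_i^\times|$. By (4) it contains an open subgroup of $\prod_iS_i$. So it has finite index in $U$.

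(3)$\Rightarrow$(2) holds because $U\supset\prod_iS_i$. Finally, (2)$\Rightarrow$(1) is the converse part of Theorem \ref{rigid}.
\end{proof}

\begin{rem}\label{general}
By Theorem \ref{dual}, being linked is an equivalence relation on cores of rank at least two. Each class contains at most two isogeny classes up to twist. Given any family, keep one member of each class and all members of rank one, and add the core $t\mapsto\tau$. Theorem \ref{main} applies to the new family.

On an open subgroup, each omitted representation is isomorphic to $\rho_i$ or $\lambda\otimes\rho_i^\vee$ for a retained $\psi_i$. The character $\lambda$ factors through $\Gal(\overline k/k)$, which acts faithfully on the torsion of $t\mapsto\tau$. So the image for the original family is determined up to commensurability.
\end{rem}

\begin{proof}[Proof of Theorem \ref{torsion}]
Apply Theorem \ref{main} to each pair $(\psi,\psi_i)$. It shows that $\Gamma_K^\der\cap\ker\rho_i^\full$ has open image in $S^\full$. By (FAb), so does the closed iterated commutator of these groups, which fixes $K_1$. Taking commutators once more, we see that the image of ${\rm Aut}(\Kb/K_1^{\rm ab})$ contains an open subgroup $\Omega$ of $S^\full$.

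For almost all $\fq$, the group $\Omega$ contains $\SL_n(B_\fq)$, and $\psi[\fq]$ is a sum of standard representations of $\SL_n(B/\fq)$. So $\Omega$ fixes no nonzero point of $\psi[\fq^\infty]$.

For each remaining $\fq\in\Sigma$, the group $\Omega\cap S_\fq$ is Zariski dense in $\SL_n$ and fixes no nonzero vector of $V_\fq\psi$. Hence it fixes only finitely many points of $\psi[\fq^\infty](\Kb)=V_\fq\psi/T_\fq\psi$. If $r-h>1$ in special characteristic, then $n_0\ge2$ because $d^2\mid r-h$, and the same argument applies at $\fq_0$.
\end{proof}

\end{document}
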